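\documentclass[leqno]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\let\cal\relax
\newcommand{\cal}{\mathcal}
\newcommand{\net}{\mathscr{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\ovl}{\overline}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Com}{Com}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
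\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bfseries Haagerup symmetry in rational conformal field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The anyon chain of the Haagerup fusion category $\cal H_3$ appears to be critical with central charge close to two, and its conformal field theory has not been identified. We prove that no rational conformal field theory with a unique vacuum, of any central charge, has a Haagerup symmetry which is invariant under reflection or time reversal. The symmetry of the chain is of this kind, so a conformal limit with a unique vacuum has to be irrational. The same obstruction holds for the Haagerup--Izumi categories of odd order at least three and for the Asaeda--Haagerup and extended Haagerup categories. Without reflection invariance, a Haagerup symmetry of a rational theory is chiral: the Drinfeld center $Z(\cal H_3)$ splits off from the representation category of the left movers or of the right movers. We deduce a lower bound for the central charge in terms of the Witt class. For rational toroidal theories and their orbifolds the bound is six. This is optimal, and it is the smallest central charge at which a Haagerup theory with a unique vacuum had been constructed. We then go below six with a different Witt class. The coset $(E_8)_1/(\mathrm{SU}(2)_3 \times \mathrm{SU}(2)_{13})$ is a completely rational conformal net of central charge $\frac{18}{5}$ without currents. Its diagonal theory has the symmetry $\cal H_3 \boxtimes \cal H_3^{\op}$, with exactly one invariant relevant field.
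\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $\cal H_1$, $\cal H_2$, $\cal H_3$ be the fusion categories in the Morita class of the Haagerup subfactor \cite{AsH99,GrS12}. The third one is generated by an invertible object $a$ of order three and a simple object $\rho$, subject to
\begin{equation}
\label{eq:fusion}
\rho a \cong a^{-1}\rho, \quad \rho^2 \cong \one \oplus \rho \oplus a\rho \oplus a^2\rho.
\end{equation}
We put $d = \dim\rho = \frac{3+\sqrt{13}}{2}$, so that $\dim \cal H_i = 9d+6$. These categories are the standard test for the question whether every unitary fusion category is a symmetry of a unitary conformal field theory with a unique vacuum \cite{EvG11,GaR26a}.

Two lines of work bear on this test. An anyon chain \cite{HL+22} and a lattice model \cite{V+22} built from $\cal H_3$ were found numerically to be critical, with $c \approx 2$. On the algebraic side, the vertex operator algebra of central charge eight predicted by Evans and Gannon \cite{EvG11} was constructed by Jiao, Riesen and Huang \cite{Jia26,Rie26a,Hua26}, see also \cite{DJX26}, and Arhancet classified such algebras \cite{ArhI,ArhIII}. Albert, Honda, Kaidi and Zheng \cite{AHKZ26} had suggested that the theory at $c = 8$ is related to Haagerup theories at $c = 6$ and $c = 2$. A lattice theory at $c = 6$ has since been found \cite{ArhIV}. It is natural to hope that a further step of this kind reaches the theory seen at $c \approx 2$.

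We show that this theory cannot be rational if its vacuum is unique. By a \emph{rational theory} we mean a modular invariant extension $F$, with a unique vacuum, of a left and a right positive strongly rational vertex operator algebra. A \emph{symmetry} is a fusion category $\cal C$ of topological lines preserving these two algebras. They may be much smaller than the maximal chiral algebras of $F$. The symmetry is \emph{reflection invariant} if some linear or antilinear bijection of the space of $\cal C$-invariant fields exchanges the left and right conformal weights. This holds whenever the theory has a space reflection or a time reversal which maps the lines of $\cal C$ to lines of $\cal C$. See Section \ref{subsec:theories} for the definitions.

\begin{thm}
\label{thm:intro-irrational}
If a fusion category $\cal C$ is a reflection invariant symmetry of a rational theory, then $Z(\cal C)$ has a fusion subcategory of dimension $\dim\cal C$. Consequently, no rational theory has a reflection invariant symmetry Morita equivalent to
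\begin{enumerate}
\item the Haagerup category, or any Haagerup--Izumi category of odd order at least three,
\item an even part of the Asaeda--Haagerup subfactor or of the extended Haagerup subfactor.
\end{enumerate}
\end{thm}

The Haagerup anyon chain and its symmetry operators are given by real matrices, so they are invariant under time reversal. Thus, if the chain has a conformal limit with a unique vacuum in which its symmetry acts by topological lines, then that limit is irrational (Remark \ref{rem:chain}). This conclusion does not depend on the numerical value of $c$.

The known rational examples escape Theorem \ref{thm:intro-irrational} because their Haagerup lines act on one chirality only. This turns out to be the only possibility. We call \emph{Haagerup symmetry} a symmetry equivalent to one of the $\cal H_i$. We write $Y_L$ and $Y_R$ for the algebras of holomorphic and of antiholomorphic invariant fields.

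\begin{thm}
\label{thm:intro-chiral}
For a Haagerup symmetry of a rational theory, exactly one of the following braided equivalences holds:
\[
\Rep(Y_L) \cong Z(\cal H_3) \boxtimes \Rep(Y_R), \quad \Rep(Y_R) \cong Z(\cal H_3) \boxtimes \Rep(Y_L).
\]
\end{thm}

Both theorems come from one observation. The invariant fields form an \'etale algebra whose category of local modules is $Z(\cal C)$. Davydov, Nikshych and Ostrik \cite{DNO13} described all \'etale algebras in a product of two braided categories, extending the naturality theorem of Moore and Seiberg \cite{MoS89}. Their description produces two fusion subcategories of $Z(\cal C)$, one for each chirality, which are centralizers of each other. The ratio of their dimensions can be read from the numbers of holomorphic and antiholomorphic invariant fields (Theorem \ref{thm:two-subcategories}). The center of $\cal H_3$ has no proper nontrivial fusion subcategory, so it cannot be shared between the two sides.

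We next ask how small the central charge of a chiral realization can be. The two chiral categories of a rational theory $F$ have the same class $w(F)$ in the Witt group of \cite{DMNO13}. This class does not change when a finite symmetry is gauged. A Witt class is \emph{pointed} if it is the class of a lattice vertex operator algebra.

\begin{thm}
\label{thm:intro-bound}
Let $F$ be a rational theory with a Haagerup symmetry, and let $c$ be the central charge of the side which carries the factor $Z(\cal H_3)$ in Theorem \ref{thm:intro-chiral}. If $M$ is a positive strongly rational vertex operator algebra such that $w(F)[\Rep(M)]$ is pointed, then
\begin{equation}
\label{eq:bound}
c+c(M) \geq 6.
\end{equation}
In particular, the following hold.
\begin{enumerate}
\item If $w(F)$ is pointed, then $c \geq 6$. This applies to every rational toroidal theory and to its orbifolds by finite groups.
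\item If a chiral category of $F$ is weakly group-theoretical, then $c \geq \frac{11}{2}$.
\item If $w(F)$ has finite order, then $c \geq \frac{11}{4}$.
\item If $c_L = c_R = 2$, then $w(F)$ has infinite order and $F$ has no currents.
\end{enumerate}
\end{thm}

The theory of \cite{ArhIV} shows that part 1 is optimal. The proof completes the Haagerup side to central charge eight with $M$ and a lattice, as in the gluing method of \cite{GHM16,Ray24}. The Hasse--Minkowski theorem supplies the lattice as soon as its rank is at least three, whereas by \cite{ArhI} there is room for only two commuting currents.

Inequality \eqref{eq:bound} also indicates where to look below six. Let $S$ be the Haagerup vertex operator algebra of \cite{ArhI,Jia26} whose currents generate $A = L_{\mathfrak{sl}_2}(3,0) \ot L_{\mathfrak{sl}_2}(13,0)$. For each $i$, it has a holomorphic extension $B_i \cong V_{E_8}$ attached to $\cal H_i$. We put $C = \Com_S(A)$ and $W_i = \Com_{B_i}(A)$, and we write $\net_V$ for the conformal net of a unitary vertex operator algebra $V$.

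\begin{thm}
\label{thm:intro-coset}
There is a modular category $\cal P$ with fourteen simple objects such that the following hold.
\begin{enumerate}
\item The net $\net_C$ is completely rational, of central charge $\frac{18}{5}$, and $\Rep(\net_C) \cong Z(\cal H_3) \boxtimes \cal P^{\rev}$.
\item For $i \in \{1,2,3\}$, the net $\net_{W_i}$ is completely rational and has no currents, and $\Rep(\net_{W_i}) \cong \cal P^{\rev}$. Its diagonal theory has a unique vacuum, central charges $c_L = c_R = \frac{18}{5}$ and the symmetry $\cal H_i \boxtimes \cal H_i^{\op}$.
\item Apart from the vacuum, this symmetry leaves invariant exactly one relevant scalar field, of scaling dimension $\frac85$, and exactly one field of weights $(1,1)$.
\end{enumerate}
\end{thm}

For this Witt class, \eqref{eq:bound} reads $c \geq \frac{18}{5}$ (Remark \ref{rem:equality}). The algebra $C$ is studied in low weights in \cite{ArhI}, and its conformal vector appears in the discussion of relevant perturbations in \cite{ArhIV}. What we add is the complete rationality of its net, its category and the full theory. The proof reduces to a diagonal coset, where a theorem of Xu \cite{Xu00} applies.

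\paragraph{Scope.}
Theorems \ref{thm:intro-irrational} and \ref{thm:intro-chiral} do not use the existence of a Haagerup vertex operator algebra. Theorems \ref{thm:intro-bound} and \ref{thm:intro-coset} use the computer-assisted results quoted in Theorem \ref{thm:input}. No further machine computation is needed. We do not prove that the anyon chain has a scaling limit. We do not exclude a rational theory at $c = 2$ whose Haagerup symmetry breaks reflection invariance and whose Witt class has infinite order, although we know of no rational theory at $c = 2$ with such a Witt class. Theorem \ref{thm:intro-coset} is a statement about conformal nets: we do not prove that $C$ is $C_2$-cofinite.

\paragraph{Structure of the paper.}
Section \ref{sec:preliminaries} contains the definitions and the quoted results. Section \ref{sec:invariant} attaches two subcategories of the center to a symmetry and proves Theorem \ref{thm:intro-chiral}. Sections \ref{sec:reflection}, \ref{sec:bound} and \ref{sec:coset} prove Theorems \ref{thm:intro-irrational}, \ref{thm:intro-bound} and \ref{thm:intro-coset}, respectively.

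\section{Preliminaries}
\label{sec:preliminaries}

\subsection{\'Etale algebras and the Witt group}

All dimensions of objects and of fusion categories are Frobenius--Perron dimensions. The superscripts $\rev$ and $\op$ denote the reversal of the braiding and of the tensor product. Let $\cal A$ be a nondegenerate braided fusion category. For a fusion subcategory $\cal K$ with centralizer $\cal K'$, we have
\begin{equation}
\label{eq:centralizer}
\dim\cal K \cdot \dim\cal K' = \dim\cal A, \quad \cal K'' = \cal K,
\end{equation}
and $\cal A \cong \cal K \boxtimes \cal K'$ if $\cal K$ is nondegenerate \cite{Mug03}, \cite[Section 8.21]{EGNO15}.

We use the following facts from \cite[Section 3]{DMNO13}. For a connected \'etale algebra $R$ in $\cal A$, the right modules form a fusion category $\cal A_R$ and the local modules form a nondegenerate braided fusion category $\cal A_R^0$. They satisfy
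\begin{equation}
\label{eq:modules}
\dim\cal A_R = \frac{\dim\cal A}{\dim R}, \quad \dim\cal A_R^0 = \frac{\dim\cal A}{(\dim R)^2}, \quad Z(\cal A_R) \cong \cal A \boxtimes (\cal A_R^0)^{\rev},
\end{equation}
where $\cal A$ is embedded in $Z(\cal A_R)$ through the free modules. The algebra $R$ is Lagrangian if $\cal A_R^0$ is trivial. A connected \'etale algebra of $\cal A$ containing $R$ is the same as a connected \'etale algebra of $\cal A_R^0$, and the two descriptions give the same local modules. We refer to this as extension in stages.

The Witt group $\cal W$ is defined in \cite[Section 5]{DMNO13}. In it $[\cal A_R^0] = [\cal A]$ and $[\cal A^{\rev}] = [\cal A]^{-1}$, and $[\cal A] = 1$ if and only if $\cal A$ has a Lagrangian algebra. We denote by $\cal W_{\pt}$ the subgroup of classes of pointed categories. Each of its elements is of the form $[\Rep(V_N)]$ for an even positive-definite lattice $N$ \cite[Corollary 1.10.2]{Nik80}.

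\subsection{Vertex operator algebras}

Strongly rational means simple, self-contragredient, of CFT type, rational and $C_2$-cofinite. Such an algebra $V$ is positive if its irreducible modules other than $V$ have positive conformal weights. In this case $\Rep(V)$ is a modular category whose categorical dimensions are the Frobenius--Perron dimensions \cite{Hua08,DJX13}. Tensor products of such algebras correspond to Deligne products of categories \cite{CKM22}. We denote the central charge by $c(V)$, and put $g_V(y) = \sum_{n \geq 0}\dim V_n\, e^{-2\pi ny}$ for $y > 0$.

\begin{lemma}
\label{lem:voa}
Let $V$ be a positive strongly rational vertex operator algebra.
\begin{enumerate}
\item Every connected \'etale algebra $R$ in $\Rep(V)$ defines a positive strongly rational conformal extension of $V$, with representation category $\Rep(V)_R^0$.
\item As $y \to 0^+$, we have $g_V(y) \sim (\dim\Rep(V))^{-\frac12}\, e^{\frac{\pi c(V)}{12y}}$.
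\end{enumerate}
\end{lemma}

\begin{proof}
Both assertions are standard. 1. The twist of $R$ is an involutive algebra automorphism, and its trace is nonzero by separability. If it were not the identity, its two eigenspaces would have the same dimension and the trace would vanish. Hence the twist is trivial and the extension theory of \cite{HKL15,CKM24} applies. See also the proof of \cite[Theorem 12.3]{ArhI}. For a simple local module $N \not\cong R$ we have $\Hom(\one,N) \cong \Hom_R(R,N) = 0$, so that the weights of $N$ are positive.

2. The modular transformation \cite{Zhu96,Hua08} writes the vacuum character at $\tau = \mathrm{i}y$ as a combination of the irreducible characters at $\mathrm{i}/y$. By positivity the vacuum term dominates. Its coefficient is $(\dim\Rep(V))^{-1/2}$.
\end{proof}

\subsection{Rational theories and their symmetries}
\label{subsec:theories}

\begin{defi}
\label{def:theory}
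A rational theory consists of positive strongly rational vertex operator algebras $V_L$, $V_R$, of central charges $c_L$, $c_R$, and a Lagrangian algebra $F$ in
\[
\cal A = \Rep(V_L) \boxtimes \Rep(V_R)^{\rev}.
\]
A symmetry of the theory is a fusion subcategory $\cal C$ of $\cal A_F$. The Witt class of the theory is $w(F) = [\Rep(V_L)] = [\Rep(V_R)]$.
\end{defi}

This is the usual algebraic description of a rational full conformal field theory \cite{KoR09}. The space of local fields is the $V_L \ot V_R$-module underlying $F$, graded by the left and right weights $(h,\ovl h)$. By connectedness and positivity, the subspace of weights $(0,0)$ is spanned by the vacuum. The objects of $\cal A_F$ are the topological lines which commute with $V_L$ and $V_R$. When $V_L = V_R$, the algebra $F$ is the full center of a Frobenius algebra in $\Rep(V_L)$, and $\cal A_F$ is its category of bimodules, as in \cite{FFRS07}. Replacing $V_L$ and $V_R$ by positive strongly rational conformal subalgebras leaves the fields and the Witt class unchanged and gives more lines. The Haagerup lines of \cite{ArhIV} arise in this way.

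Let $\cal C$ be a symmetry and put $\cal D = \cal A_F$. By \eqref{eq:modules}, $\cal A \cong Z(\cal D)$, and $\Hom_{\cal A}(z,F) \cong \Hom_{\cal D}(z,\one)$ for $z \in \cal A$. Let $Z_{\cal C}(\cal D)$ be the relative center, whose objects are the objects of $\cal D$ equipped with a half-braiding against $\cal C$. The \emph{algebra of invariant fields} is the subobject $F^{\cal C}$ of $F$ defined by
\[
\Hom_{\cal A}(z,F^{\cal C}) \cong \Hom_{Z_{\cal C}(\cal D)}(z,\one), \quad z \in \cal A.
\]
Thus it consists of the local fields across which the lines of $\cal C$ can be moved. The next lemma is a form of the known correspondence between symmetries and subalgebras \cite{DMNO13,Ray24}.

\begin{lemma}
\label{lem:invariants}
The object $F^{\cal C}$ is a connected \'etale subalgebra of $F$, and $\cal A_{F^{\cal C}}^0 \cong Z(\cal C)$ as braided categories.
\end{lemma}

\begin{proof}
Put $R = F^{\cal C}$. By \cite[Theorem 4.10]{DMNO13} and its proof, $R$ is a connected \'etale subalgebra of dimension $\dim\cal D/\dim\cal C$, and $\cal A_R \cong Z_{\cal C}(\cal D)$, the free module functor being the forgetful functor. In particular $\dim\cal A_R^0 = (\dim\cal C)^2$.

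We regard $Z(\cal C)$ as a subcategory of $Z_{\cal C}(\cal D)$. For $x \in Z(\cal C)$ and $y \in Z_{\cal C}(\cal D)$, the half-braiding $y \ot x \to x \ot y$ of $y$ is a morphism of $Z_{\cal C}(\cal D)$, by its naturality with respect to the half-braiding of $x$. The inverses of these morphisms define a braided functor $Z(\cal C)^{\rev} \to Z(\cal A_R)$. By construction its image centralizes $\cal A$, so it lies in the factor $(\cal A_R^0)^{\rev}$ of \eqref{eq:modules}. The functor is fully faithful and the two categories have the same dimension. Hence it is an equivalence onto that factor.
\end{proof}

\begin{defi}
\label{def:reflection}
A symmetry $\cal C$ is reflection invariant if there is a linear or antilinear bijection of the space underlying $F^{\cal C}$ which maps the fields of weights $(h,\ovl h)$ to the fields of weights $(\ovl h,h)$.
\end{defi}

\subsection{The Haagerup center}

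The category $Z(\cal H_3)$ has twelve simple objects. Those other than the unit have dimension $3d$, $3d+1$ or $3d+2$ \cite{Izu01,EvG11}. The unitary $F$-symbols of $\cal H_3$ can be chosen real \cite{OSW19,HuL20}. Since the complex conjugate of a unitary fusion category $\cal C$ is equivalent to $\cal C^{\op}$, it follows that
\begin{equation}
\label{eq:self-reverse}
Z(\cal H_3)^{\rev} \cong Z(\cal H_3^{\op}) \cong Z(\cal H_3).
\end{equation}
We denote by $L_i$ the Lagrangian algebra of $Z(\cal H_3)$ with $Z(\cal H_3)_{L_i} \cong \cal H_i$.

\begin{lemma}
\label{lem:simple}
Let $\cal C$ be a unitary fusion category. Suppose that $(\dim x)^2 > \dim\cal C$ for every simple object $x \not\cong \one$ of $Z(\cal C)$. Then $Z(\cal C)$ has no proper nontrivial fusion subcategory. This applies to $\cal C = \cal H_3$.
\end{lemma}

\begin{proof}
If $\cal K$ is proper and nontrivial, then $\cal K'$ is nontrivial by \eqref{eq:centralizer}. Choose simple objects $x \in \cal K$ and $y \in \cal K'$ other than the unit. The entry $(x,y)$ of the unitary modular matrix equals $\dim x \cdot \dim y/\dim\cal C$, which is larger than one. This is impossible. For $\cal H_3$ we have $(3d)^2 = 27d+9 > 9d+6$.
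\end{proof}

As in \cite{ArhI}, a \emph{Haagerup algebra} is a positive strongly rational vertex operator algebra $U$ with $c(U) = 8$ and $\Rep(U) \cong Z(\cal H_3)$. Put $V' = V_{E_6 \oplus A_2}$. We write $(i,j)$ for the highest weights of $\mathfrak{sl}_2 \oplus \mathfrak{sl}_2$. The following results are used only in Sections \ref{sec:bound} and \ref{sec:coset}.

\begin{thm}[\cite{ArhI,ArhIII}]
\label{thm:input}
\leavevmode
\begin{enumerate}
\item Every Haagerup algebra $U$ has $U_1 \cong \mathfrak{sl}_2 \oplus \mathfrak{sl}_2$. Up to isomorphism, there is exactly one with levels $(3,13)$. It is a unitary conformal subalgebra $S$ of $V'$, and both ideals of $S_1 = \mathfrak g' \oplus \mathfrak g''$ are stable under the antilinear involution.
\item The projections of $\mathfrak g''$ to $\mathfrak e_6$ and to $\mathfrak{sl}_3$ have Dynkin indices $9$ and $4$. The centralizer in $\mathfrak e_6$ of the first projection is $\mathfrak g'$. All subalgebras $\mathfrak{sl}_2$ of index $9$ of $\mathfrak e_6$ are conjugate.
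\item Let $A$ be the subalgebra generated by $S_1$ and let $C = \Com_S(A)$. Then $\Com_S(C)$ is the extension $A^+$ of $A$ by the simple current of type $(3,13)$. The irreducible $A^+$-modules are indexed by the fourteen pairs $\{(i,j),(3-i,13-j)\}$ with $i+j$ even.
\item The affine highest weight vectors in $S_2$ of type other than $(0,0)$ have the types $(0,4)$, $(1,1)$, $(1,3)$, $(1,5)$, $(1,7)$, $(2,2)$, $(2,6)$, $(3,3)$, each with multiplicity one.
\item No irreducible $S$-module has a nonzero $S_1$-invariant vector of conformal weight one.
\end{enumerate}
\end{thm}

Part 1 is contained in \cite[Theorems 1.2, 1.5 and 10.10]{ArhI}, the existence being \cite[Theorem 6.1]{ArhIII}. Part 2 is in \cite[Section 8]{ArhI} and part 3 in \cite[Section 11.4]{ArhI}. Parts 4 and 5 are read from \cite[Table 2 and Section 10.3]{ArhI}.

\section{The invariant chiral algebras}
\label{sec:invariant}

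Let $\cal A_1$, $\cal A_2$ be nondegenerate braided fusion categories and let $R$ be a connected \'etale algebra in $\cal A_1 \boxtimes \cal A_2$. We write $R \cap \cal A_k$ for the largest subobject of $R$ lying in $\cal A_k$. It is a connected \'etale subalgebra. Suppose that $R \cap \cal A_1 = R \cap \cal A_2 = \one$. By \cite[Theorem 3.6]{DNO13}, there are fusion subcategories $\cal E_k \subset \cal A_k$ and a braided equivalence $\varphi \colon \cal E_1 \to \cal E_2^{\rev}$ such that
\begin{equation}
\label{eq:graph}
R \cong \bigoplus_{x \in \Irr(\cal E_1)} x \boxtimes \varphi(x)^*.
\end{equation}

\begin{lemma}
\label{lem:graph}
In this situation, the functor $x \mapsto x \ot R$ is a braided equivalence from the centralizer $\cal E_k' \subset \cal A_k$ onto a fusion subcategory $\cal K_k$ of $(\cal A_1 \boxtimes \cal A_2)_R^0$. The subcategories $\cal K_1$ and $\cal K_2$ are centralizers of each other, and
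\[
\frac{\dim\cal K_1}{\dim\cal K_2} = \frac{\dim\cal A_1}{\dim\cal A_2}.
\]
\end{lemma}

\begin{proof}
An object of $\cal E_k'$ centralizes $R$, by \eqref{eq:graph}. Hence its free module is local, and the free module functor is braided on $\cal E_1' \boxtimes \cal E_2'$. For $x,y \in \cal A_k$ we have
\[
\Hom_R(x \ot R,y \ot R) \cong \Hom(y^* \ot x,R) = \Hom(y^* \ot x,R \cap \cal A_k) \cong \Hom(x,y).
\]
Thus the functor is fully faithful on each $\cal E_k'$, and the two images centralize each other. Put $e = \dim\cal E_1 = \dim\cal E_2 = \dim R$. By \eqref{eq:centralizer}, $\dim\cal K_k = \dim\cal A_k/e$, which gives the ratio. By \eqref{eq:modules},
\[
\dim\cal K_1 \cdot \dim\cal K_2 = \frac{\dim\cal A_1 \cdot \dim\cal A_2}{e^2} = \dim(\cal A_1 \boxtimes \cal A_2)_R^0.
\]
Therefore the inclusion $\cal K_2 \subset \cal K_1'$ is an equality.
\end{proof}

Now let $\cal C$ be a symmetry of a rational theory. Put $R_L = F^{\cal C} \cap \Rep(V_L)$ and $R_R = F^{\cal C} \cap \Rep(V_R)^{\rev}$. By Lemma \ref{lem:voa}, these algebras define positive strongly rational extensions $Y_L$ of $V_L$ and $Y_R$ of $V_R$. We call them the \emph{invariant chiral algebras}. Since $V_R$ is positive, $Y_L$ is exactly the space of invariant fields with $\ovl h = 0$. Likewise $Y_R$ is the space of invariant fields with $h = 0$.

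By extension in stages along $R_L \boxtimes R_R$, we may regard $F^{\cal C}$ as a connected \'etale algebra in $\Rep(Y_L) \boxtimes \Rep(Y_R)^{\rev}$. There it meets each factor in the unit. We denote by $\cal E_L$ and $\cal E_R$ the subcategories given by \eqref{eq:graph}.

\begin{thm}
\label{thm:two-subcategories}
Let $\cal C$ be a symmetry of a rational theory. Then $Z(\cal C)$ contains fusion subcategories $\cal K_L \cong \cal E_L'$ and $\cal K_R \cong \cal E_R'$ which are centralizers of each other, and
\begin{equation}
\label{eq:ratio}
\frac{\dim\cal K_L}{\dim\cal C} = \frac{\dim\cal C}{\dim\cal K_R} = \bigg(\frac{\dim\Rep(Y_L)}{\dim\Rep(Y_R)}\bigg)^{\frac12}.
\end{equation}
If $c_L = c_R$, this number is also the limit of $g_{Y_R}(y)/g_{Y_L}(y)$ as $y \to 0^+$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:invariants} and extension in stages, the local modules of $F^{\cal C}$ in $\Rep(Y_L) \boxtimes \Rep(Y_R)^{\rev}$ form the category $Z(\cal C)$. Lemma \ref{lem:graph} gives the two subcategories and the quotient of their dimensions. The product of their dimensions is $\dim Z(\cal C) = (\dim\cal C)^2$. This proves \eqref{eq:ratio}. The last assertion follows from part 2 of Lemma \ref{lem:voa}.
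\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro-chiral}]
Here $Z(\cal C) \cong Z(\cal H_3)$. By Lemma \ref{lem:simple}, one of $\cal K_L$, $\cal K_R$ is the whole center and the other is trivial. Suppose that $\cal K_R$ is trivial. Then $\cal E_R = \Rep(Y_R)^{\rev}$ by \eqref{eq:centralizer}. Hence $\cal E_L \cong \Rep(Y_R)$ is nondegenerate, and
\[
\Rep(Y_L) \cong \cal E_L' \boxtimes \cal E_L \cong Z(\cal H_3) \boxtimes \Rep(Y_R).
\]
If $\cal K_L$ is trivial, the same argument gives $\Rep(Y_R) \cong Z(\cal H_3)^{\rev} \boxtimes \Rep(Y_L)$, and we apply \eqref{eq:self-reverse}. The two cases exclude each other by dimension.
\end{proof}

\begin{remark}
\label{rem:imbalance}
For a Haagerup symmetry with $c_L = c_R$, the quotient $g_{Y_R}/g_{Y_L}$ therefore tends to $(9d+6)^{\pm1}$. One chirality has about $35.7$ times as many invariant chiral fields as the other. In contrast, the Fibonacci symmetry of the tricritical Ising model has $Y_L = Y_R$, and $\cal K_L$, $\cal K_R$ are the two Fibonacci factors of its center.
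\end{remark}

\section{Reflection invariant symmetries}
\label{sec:reflection}

\begin{prop}
\label{prop:no-half}
Let $\cal C$ be a fusion category which admits no braiding. Suppose that $\dim\cal C \notin \Z$ and that every proper fusion subcategory of $\cal C$ is pointed. Then $Z(\cal C)$ has no fusion subcategory of dimension $\dim\cal C$.
\end{prop}

\begin{proof}
Let $\cal K$ be such a subcategory, and let $\cal C_1 \subset \cal C$ be the fusion subcategory generated by its image under the forgetful functor. If $\cal C_1$ is proper, then it is pointed. Every object of $\cal K$ then has integral dimension, and $\dim\cal K \in \Z$, a contradiction. Hence $\cal K \to \cal C$ is a surjective tensor functor between fusion categories of the same dimension. Such a functor is an equivalence \cite[Section 6.3]{EGNO15}. It transports the braiding of $\cal K$ to $\cal C$, which is again a contradiction.
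\end{proof}

\begin{cor}
\label{cor:quadratic}
Let $G$ be a finite abelian group with an element of order greater than two, and let $m \geq 1$. Let $\cal C$ be a fusion category with $2|G|$ simple objects $g$, $g\rho$ $(g \in G)$, where the objects $g$ multiply as in $G$ and
\[
\rho g \cong g^{-1}\rho, \quad \rho^2 \cong \one \oplus m\bigoplus_{g \in G}g\rho.
\]
Then $Z(\cal C)$ has no fusion subcategory of dimension $\dim\cal C$.
\end{cor}

\begin{proof}
The fusion rules are not commutative, so there is no braiding. Put $n = m|G|$. Then $\dim\rho = \frac12(n+\sqrt{n^2+4})$ is irrational, and so is $\dim\cal C = |G|(2+n\dim\rho)$. Finally $(g\rho)^2 \cong \rho^2$ contains every $h\rho$, and $h\rho \cdot \rho$ contains $h$. Thus each noninvertible simple object generates $\cal C$, and Proposition \ref{prop:no-half} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro-irrational}]
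The bijection of Definition \ref{def:reflection} maps $(Y_L)_n$ onto $(Y_R)_n$ for every $n$, so that $g_{Y_L} = g_{Y_R}$. By part 2 of Lemma \ref{lem:voa}, we obtain first $c_L = c_R$ and then $\dim\Rep(Y_L) = \dim\Rep(Y_R)$. Now \eqref{eq:ratio} gives $\dim\cal K_L = \dim\cal C$.

The existence of such a subcategory depends only on the Morita class of $\cal C$. The Haagerup--Izumi categories of odd order satisfy the hypotheses of Corollary \ref{cor:quadratic} with $m = 1$ \cite{Izu01}, and $\cal H_3$ is the case $G = \Z_3$. The even parts of the Asaeda--Haagerup subfactor are Morita equivalent to a category which satisfies them with $G = \Z_4$ and $m = 2$ \cite{GIS18}. The even parts of the extended Haagerup subfactor have dimension less than $571$, and the simple objects of their center other than the unit have dimension greater than $48$ \cite{MoW17}. Lemma \ref{lem:simple} therefore applies to them.
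\end{proof}

We end this section with the application to the anyon chain and with two comments on Definition \ref{def:theory}.

\begin{remark}
\label{rem:chain}
With real $F$-symbols, the Hamiltonian of the chain of \cite{HL+22}, the translation operator and the operators of the Haagerup lines are real matrices in the basis of fusion paths. Complex conjugation therefore preserves the energy and the subspace of invariant states, and it reverses the momentum. In a conformal scaling limit this exchanges $h$ and $\ovl h$, which is the condition of Definition \ref{def:reflection}. So, granted that such a limit exists and that the lines survive in it, Theorem \ref{thm:intro-irrational} leaves two alternatives: the limit is irrational, or it has several vacua. A gapless Haagerup phase with several vacua is constructed in \cite{BoS25}. The same alternative holds for every real Hamiltonian which commutes with the lines.
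\end{remark}

\begin{remark}
\label{rem:full}
A symmetry of a lattice model gives a priori only a tensor functor $T$ to the category of lines of the limit. For $\cal H_3$, every tensor functor $T$ to a fusion category is fully faithful, so nothing is lost by considering subcategories. Indeed, the objects $a^j\rho$ are conjugate under $a$, so the unit has the same multiplicity $k$ in their three images. By \eqref{eq:fusion}, $\dim\End(T\rho) = 1+3k$. Since $d < 4$, the object $T\rho$ has at most three simple summands, and $\dim\End(T\rho) \in \{1,2,3,4,5,9\}$. The value $4$ would force $T\rho \cong \one \oplus \one$, which has the wrong dimension. Hence $k = 0$ and $T\rho$ is simple. If $Ta \cong \one$, then $T\rho$ generates a fusion category of rank two with $(T\rho)^2 \cong \one \oplus 3T\rho$, which does not exist \cite{Ost03}. Thus $Ta$ has order three, and \eqref{eq:fusion} shows that the six simple objects have pairwise non-isomorphic simple images.
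\end{remark}

\begin{remark}
\label{rem:nets}
Definition \ref{def:theory} makes sense for completely rational conformal nets in place of $V_L$ and $V_R$ \cite{BKL15,BKLR16}. The proofs of \eqref{eq:ratio} and of Theorem \ref{thm:intro-chiral} are categorical and remain valid. So does Theorem \ref{thm:intro-irrational}, for a reflection which exchanges the two invariant chiral nets. In this setting the lines automatically preserve rational chiral algebras. Consider a finite index subnet of the two-dimensional net which contains both Virasoro nets. The vacuum-preserving conditional expectation commutes with the left and right M\"obius groups. Hence it maps each maximal chiral net onto that of the subnet, and it retains its Pimsner--Popa bound. The chiral nets of the subnet are then completely rational by \cite[Theorem 24]{Lon03}.
\end{remark}

\section{The lower bound for the central charge}
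\label{sec:bound}

In this section we abbreviate $[\Rep(V)]$ to $[V]$. All lattices are even and positive definite.

\begin{lemma}
\label{lem:complement}
Let $N$ be a lattice of rank $n$, and let $r \geq 3$ be an integer with $n+r \equiv 0 \bmod 8$. There is a lattice $K$ of rank $r$ with $[V_N][V_K] = 1$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the sum of $\frac{n+r}{8}$ copies of $E_8$. Over each field $\Q_p$, a nondegenerate quadratic space of dimension at least $n+3$ represents every nondegenerate space of dimension $n$ \cite[63:21]{OMe63}. Over the reals, $\Lambda$ represents $N$ since both are positive definite. By the Hasse--Minkowski theorem \cite[66:3]{OMe63}, we may regard $N \ot \Q$ as a subspace of $\Lambda \ot \Q$. Put $K = \Lambda \cap N^\perp$ and $N_0 = \Lambda \cap N$. The inclusions $N_0 \subset N$ and $N_0 \oplus K \subset \Lambda$ have finite index, so they give conformal extensions. Hence $[V_N][V_K] = [V_{N_0}][V_K] = [V_\Lambda] = 1$.
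\end{proof}

\begin{prop}
\label{prop:bound}
Let $Y$ be a positive strongly rational vertex operator algebra with $\Rep(Y) \cong Z(\cal H_3) \boxtimes \cal E$ and $[\cal E] \in \cal W_{\pt}$. Then $c(Y)$ is an integer and $c(Y) \geq 6$.
\end{prop}

\begin{proof}
Choose a lattice $N$, of rank $n$, with $[V_N] = [\cal E]$. For any $r \geq 3$ with $n+r \equiv 0 \bmod 8$, let $K$ be given by Lemma \ref{lem:complement}. The category $\cal E \boxtimes \Rep(V_K)$ is Witt trivial, so it has a Lagrangian algebra $R$. By Lemma \ref{lem:voa}, the algebra $\one \boxtimes R$ defines a positive strongly rational extension $U$ of $Y \ot V_K$ with
\[
\Rep(U) \cong Z(\cal H_3), \quad c(U) = c(Y)+r.
\]
The algebra $L_3$ extends $U$ to a holomorphic vertex operator algebra, so that $c(U) \in 8\Z$ \cite{Zhu96}. Thus $c(Y)$ is an integer congruent to $n$ modulo eight.

Suppose that $c(Y) \leq 5$. Then we may take $r = 8-c(Y) \geq 3$, and $U$ is a Haagerup algebra. The Heisenberg currents of $V_K$ span an abelian subalgebra of $U_1$ of dimension $r$. But $U_1 \cong \mathfrak{sl}_2 \oplus \mathfrak{sl}_2$ by Theorem \ref{thm:input}, and its abelian subalgebras have dimension at most two. This contradiction proves the bound.
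\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro-bound}]
Let $Y$ be the invariant chiral algebra which carries the factor $Z(\cal H_3)$. Then $c(Y) = c$ and $\Rep(Y) \cong Z(\cal H_3) \boxtimes \cal E$ with $[\cal E] = [Y] = w(F)$. Proposition \ref{prop:bound}, applied to $Y \ot M$, gives \eqref{eq:bound}.

1. Take $M = \Cbb$. For an orbifold of a rational toroidal theory, the maximal left chiral algebra is a conformal extension of $V_L$ and also of $V_N^G$, for some lattice $N$ and some finite group $G$. The algebra $V_N^G$ is strongly rational \cite{Rie26b}, and it is positive since the twisted modules of $V_N$ have positive weights. Hence $w(F) = [V_N^G] = [V_N]$.

2. Let $I = L(\frac12,0)$ be the Ising vertex operator algebra. Since $I \ot I$ is a conformal subalgebra of a lattice algebra of rank one, $[I]^2$ is pointed. The subgroup generated by the pointed and the Ising classes is therefore $\cal W_{\pt} \cup \cal W_{\pt}[I]$. By \cite{Nat14}, it contains the class of every weakly group-theoretical nondegenerate braided fusion category. We take $M = \Cbb$ or $M = I$.

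3. By \cite{DNO13}, there is a homomorphism from $\cal W$ to the super Witt group whose kernel is generated by the Ising classes. Moreover, the target is the direct sum of the image of $\cal W_{\pt}$, an elementary abelian $2$-group and a free abelian group. Hence $w(F)^2 \in \cal W_{\pt} \cup \cal W_{\pt}[I]$ if $w(F)$ has finite order. We take $M = Y$ or $M = Y \ot I$ and obtain $2c+\frac12 \geq 6$.

4. The order of $w(F)$ is infinite by part 3. Let $X$ be one of the two maximal chiral algebras of $F$. It is positive and strongly rational, with $c(X) = 2$ and $[X] = w(F)$. Suppose that $X_1 \neq 0$. By \cite{DoM04}, the Lie algebra $X_1$ is reductive of rank one or two, and $X$ is a lattice algebra if the rank is two. If the rank is one, $X$ is a simple current extension of $\Omega \ot V_N$, where $N$ has rank one and the Heisenberg commutant $\Omega$ is strongly rational of central charge one \cite{Mas14,CKLR19}.

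We check that the irreducible $\Omega$-modules have nonnegative weights, following the proof of \cite[Proposition 12.2]{ArhI}. Let $\mu$ be such a module. Since the discriminant form of $N$ is nondegenerate, some module $\mu \ot V_{\beta+N}$ has trivial monodromy with $X$, and hence occurs in an $X$-module. Comparing characters at $\mathrm{i}y$ shows that the character of $\mu$ is $O(e^{\frac{\pi}{12y}})$ as $y \to 0^+$. As this holds for every $\mu$, the modular transformation excludes negative weights.

Thus $\Omega$ has central charge and effective central charge one. By \cite[Theorem 1.1]{XuS26}, see also \cite{GaR26b}, it is the fixed point algebra of a finite group acting on a lattice algebra of rank one. For either rank of $X_1$, the class $[X]$ is therefore pointed. This contradicts part 1.
\end{proof}

\section{A Haagerup theory of central charge \texorpdfstring{$\frac{18}{5}$}{18/5}}
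\label{sec:coset}

We keep the notation of Theorem \ref{thm:input} and put $\widehat C = \Com_{V'}(A)$. Both $C$ and $\widehat C$ have central charge $8-\frac95-\frac{13}{5} = \frac{18}{5}$.

By \cite{OAI26}, a unitary strongly rational vertex operator algebra $V$ generates a completely rational net $\net_V$. Its modules integrate to a braided equivalence $\Rep(V) \cong \Rep(\net_V)$, and its simple conformal extensions of CFT type correspond to the finite index local extensions of $\net_V$. For $S$, see also \cite{ArhIII}. Unitary subalgebras give subnets, and commutants give coset subnets \cite[Section 7]{CKLW18}. We also use the following results.
\begin{enumerate}
\item[(a)] A local extension of a completely rational net with the same Virasoro subnet has finite index. The Virasoro nets with $c < 1$ are completely rational \cite{KaL04}.
\item[(b)] In a finite index inclusion of conformal nets, one net is completely rational if and only if the other is \cite[Theorem 24]{Lon03}. In that case the larger net is given by a connected \'etale algebra, and its representations are the local modules \cite{LoR95,BKL15}.
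\item[(c)] The coset net of the diagonal $\mathrm{SU}(2)_{k_1+\cdots+k_m}$ in $\mathrm{SU}(2)_{k_1} \times \cdots \times \mathrm{SU}(2)_{k_m}$ is completely rational \cite{Xu00,Lon03}.
\end{enumerate}

\subsection{Complete rationality}

\begin{lemma}
\label{lem:big-coset}
The net $\net_{\widehat C}$ is completely rational.
\end{lemma}

\begin{proof}
The Lie algebra $\mathfrak e_6$ contains $\mathfrak g_2 \oplus \mathfrak{sl}_3$, with Dynkin indices $1$ and $2$. The factor $\mathfrak g_2$ contains two commuting subalgebras $\mathfrak{sl}_2$, of indices $3$ and $1$. The principal $\mathfrak{sl}_2$ of the factor $\mathfrak{sl}_3$ has index $2 \cdot 4 = 8$ in $\mathfrak e_6$. Choose these three subalgebras $\mathfrak s_3$, $\mathfrak s_1$, $\mathfrak s_8$ compatibly with the compact form defined by the unitary structure of $V'$.

The diagonal of $\mathfrak s_1 \oplus \mathfrak s_8$ has index $9$, so it is conjugate to the projection of $\mathfrak g''$ by part 2 of Theorem \ref{thm:input}. Both are complexifications of subalgebras of the compact form, so the conjugating element can be taken in the compact group. We may therefore assume that they are equal. Then $\mathfrak s_3 = \mathfrak g'$, since $\mathfrak g'$ is their centralizer. Let $\mathfrak s_4$ be the projection of $\mathfrak g''$ to the ideal $\mathfrak{sl}_3$ of $V'_1$. We have shown that $\mathfrak g''$ is the diagonal of $\mathfrak s_1 \oplus \mathfrak s_8 \oplus \mathfrak s_4$.

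The four commuting affine subalgebras have total central charge $\frac95+1+\frac{12}{5}+2 = \frac{36}{5}$. Their coset in $\net_{V'}$ thus contains the Virasoro net of central charge $\frac45$. Consequently $\net_{\widehat C}$ contains
\[
\mathrm{Vir}_{4/5} \ot \frac{\mathrm{SU}(2)_1 \times \mathrm{SU}(2)_8 \times \mathrm{SU}(2)_4}{\mathrm{SU}(2)_{13}},
\]
and the two conformal vectors, of central charges $\frac45$ and $\frac{14}{5}$, add up to that of $\widehat C$. This subnet is completely rational by (a) and (c). The lemma follows from (a) and (b).
\end{proof}

\begin{prop}
\label{prop:coset-category}
The net $\net_C$ is completely rational. With $\cal P = \Rep(\net_{A^+})$, there is a braided equivalence $\Rep(\net_C) \cong Z(\cal H_3) \boxtimes \cal P^{\rev}$. Under it, the extension $\net_{A^+} \ot \net_C \subset \net_S$ is given by the canonical Lagrangian algebra of $\cal P \boxtimes \cal P^{\rev}$.
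\end{prop}

\begin{proof}
By (a), the inclusion $\net_S \subset \net_{V'}$ has a finite index $\lambda$. For an interval $J$, let $E \colon \net_{V'}(J) \to \net_S(J)$ be the vacuum-preserving conditional expectation. It satisfies the Pimsner--Popa inequality $E(x) \geq \lambda^{-1}x$ for $x \geq 0$. Since $E$ is an $\net_A(J)$-bimodule map, it sends
\[
\net_{\widehat C}(J) = \net_A(J)' \cap \net_{V'}(J) \quad \text{onto} \quad \net_C(J) = \net_A(J)' \cap \net_S(J).
\]
The restriction satisfies the same inequality. Hence $\net_C \subset \net_{\widehat C}$ has finite index, and $\net_C$ is completely rational by Lemma \ref{lem:big-coset} and (b).

By (a) and (b), the net $\net_S$ is now given by a connected \'etale algebra $R$ in $\cal P \boxtimes \Rep(\net_C)$, whose local modules form $Z(\cal H_3)$. The algebras $A^+$ and $C$ are commutants of each other, so $R$ meets each factor in the unit. Let $\cal E_1 \subset \cal P$ and $\cal E_2 \subset \Rep(\net_C)$ be as in \eqref{eq:graph}. The type $(1,1)$ occurs in $S$ by part 4 of Theorem \ref{thm:input}, so the corresponding $A^+$-module belongs to $\cal E_1$. By the fusion rules of $\mathrm{SU}(2)$, the tensor powers of $(1,1)$ contain every type $(i,j)$ with $i+j$ even. Hence $\cal E_1 = \cal P$, and $\cal E_2 \cong \cal P^{\rev}$ is nondegenerate. Thus $\Rep(\net_C) \cong \cal E_2' \boxtimes \cal P^{\rev}$. In Lemma \ref{lem:graph}, $\cal K_1$ is trivial, so that $\cal E_2' \cong \cal K_2 = Z(\cal H_3)$.
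\end{proof}

\subsection{The full theory and its invariant fields}

By Proposition \ref{prop:coset-category}, we have $S = \bigoplus_{x \in \Irr(\cal P)}M_x \ot C^x$, where the $M_x$ are the irreducible $A^+$-modules and the $C^x$ are the sectors in the factor $\cal P^{\rev}$.

\begin{lemma}
\label{lem:low-weights}
The vectors of weight at most one in $\bigoplus_x C^x$ form a space of dimension three. It is spanned by the vacuum, a vector of weight $\frac45$ in the sector $\{(1,7),(2,6)\}$ and a vector of weight $1$ in the sector $\{(3,3),(0,10)\}$.
\end{lemma}

\begin{proof}
Let $(i,j)$ be either type in the pair $x$. Then $C^x$ is the space of affine highest weight vectors of type $(i,j)$ in $S$. Such a vector in $S_n$ has weight $n-h_{ij}$ in $C^x$, where
\[
h_{ij} = \frac{i(i+2)}{20}+\frac{j(j+2)}{60}.
\]
Each pair contains a type with $i+j \leq 8$, and for these types $h_{ij} \leq \frac43$. A weight at most one therefore requires $n \leq 2$. Since $S_1 = A_1$, the cases $n = 0$ and $n = 1$ give only the vacuum. For $n = 2$, the type $(0,0)$ has weight two, and part 4 of Theorem \ref{thm:input} gives the remaining weights:
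\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccccc}
(i,j) & (0,4) & (1,1) & (1,3) & (1,5) & (1,7) & (2,2) & (2,6) & (3,3)\\
\hline
2-h_{ij} & \frac85 & \frac95 & \frac85 & \frac{19}{15} & \frac45 & \frac{22}{15} & \frac45 & 1
\end{array}
\]
The types $(1,7)$ and $(2,6)$ belong to the same pair, so they describe the same vector of $C^x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro-coset}]
Part 1 is Proposition \ref{prop:coset-category}.

2. Let $B_i$ be the extension of $S$ by $L_i$. It is holomorphic of central charge eight, hence isomorphic to $V_{E_8}$ \cite{DoM04b}. By extension in stages, its net is the extension of $\net_{A^+} \ot \net_C$ by the product of $L_i$ and the canonical algebra of $\cal P \boxtimes \cal P^{\rev}$. The coset $\net_{W_i}$ is the part of this product which lies in $\Rep(\net_C)$, namely $L_i \boxtimes \one$. By (b), it is completely rational with representation category $\cal P^{\rev}$. A current of $W_i$ would be an $S_1$-invariant vector of weight one in the $S$-module $B_i$. There is none, by part 5 of Theorem \ref{thm:input}.

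The diagonal theory of $\net_{W_i}$ is the extension defined by the canonical Lagrangian algebra $R_{\cal P}$ of $\cal P^{\rev} \boxtimes \cal P$ \cite{LoR95}. It has a unique vacuum since $R_{\cal P}$ is connected. Regarded as a theory over $\net_C$ on both sides, it is the Lagrangian algebra
\[
F = L_i \boxtimes L_i \boxtimes R_{\cal P} \quad \text{of} \quad \cal A = Z(\cal H_3) \boxtimes Z(\cal H_3)^{\rev} \boxtimes (\cal P^{\rev} \boxtimes \cal P).
\]
Its category of lines is $\cal A_F \cong \cal H_i \boxtimes \cal H_i^{\op} \boxtimes \cal P$. This contains $\cal C = \cal H_i \boxtimes \cal H_i^{\op}$.

3. The invariant algebra is computed in each factor separately. It is the unit in the first two factors, where $\cal C$ contains all the lines, and it is $R_{\cal P}$ in the third. Hence the space of invariant fields is $\bigoplus_x C^x \ot \ovl{C^x}$. A scalar field of scaling dimension at most two has $h = \ovl h \leq 1$. By Lemma \ref{lem:low-weights}, the invariant ones have weights $(0,0)$, $(\frac45,\frac45)$ and $(1,1)$, each with multiplicity one.
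\end{proof}

\begin{remark}
\label{rem:equality}
The Witt class of these theories is $[\Rep(A)]^{-1}$. Let $M = K(\mathfrak{sl}_2,3) \ot K(\mathfrak{sl}_2,13)$ be the product of the two parafermion algebras. It is positive and strongly rational \cite{ALY19}, with $c(M) = \frac45+\frac85 = \frac{12}{5}$, and $A$ is a conformal extension of the product of $M$ and a lattice algebra. Thus \eqref{eq:bound} gives $c \geq \frac{18}{5}$ for every rational Haagerup theory whose Witt class lies in $[\Rep(A)]^{-1}\cal W_{\pt}$.

Moreover, $C$ is the only candidate with its central charge and category. Let $Y$ be a positive strongly rational vertex operator algebra with $c(Y) = \frac{18}{5}$ and $\Rep(Y) \cong Z(\cal H_3) \boxtimes \cal P^{\rev}$. The canonical algebra extends $A^+ \ot Y$ to a Haagerup algebra $U$ in which $Y$ is the commutant of $A$. By part 1 of Theorem \ref{thm:input}, we have $U_1 = A_1$ and $U \cong S$. Hence $Y \cong C$.
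\end{remark}

{\small
\begin{thebibliography}{AHKZ26}
\setlength{\itemsep}{0pt}

\bibitem[AHKZ26]{AHKZ26} J. Albert, Y. Honda, J. Kaidi and Y. Zheng. Haagerup symmetry in $(E_8)_1$? Phys. Rev. Lett. 136 (2026), 091603.

\bibitem[ALY19]{ALY19} T. Arakawa, C. H. Lam and H. Yamada. Parafermion vertex operator algebras and $W$-algebras. Trans. Amer. Math. Soc. 371 (2019).

\bibitem[ArhI]{ArhI} C. Arhancet. Haagerup vertex operator algebras at central charge eight. arXiv:2611.01618.

\bibitem[ArhIII]{ArhIII} C. Arhancet. The Haagerup center at central charge eight via conformal nets. arXiv:2612.46596.

\bibitem[ArhIV]{ArhIV} C. Arhancet. Haagerup symmetry in a rank-six lattice conformal field theory. arXiv:2612.01059.

\bibitem[AsH99]{AsH99} M. Asaeda and U. Haagerup. Exotic subfactors of finite depth with Jones indices $(5+\sqrt{13})/2$ and $(5+\sqrt{17})/2$. Comm. Math. Phys. 202 (1999).

\bibitem[BKL15]{BKL15} M. Bischoff, Y. Kawahigashi and R. Longo. Characterization of 2D rational local conformal nets and its boundary conditions: the maximal case. Doc. Math. 20 (2015).

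\bibitem[BKLR16]{BKLR16} M. Bischoff, Y. Kawahigashi, R. Longo and K.-H. Rehren. Phase boundaries in algebraic conformal QFT. Comm. Math. Phys. 342 (2016).

\bibitem[BoS25]{BoS25} L. E. Bottini and S. Sch\"afer-Nameki. Construction of a gapless phase with Haagerup symmetry. Phys. Rev. Lett. 134 (2025).

\bibitem[CKLW18]{CKLW18} S. Carpi, Y. Kawahigashi, R. Longo and M. Weiner. From vertex operator algebras to conformal nets and back. Mem. Amer. Math. Soc. 254 (2018).

\bibitem[CKLR19]{CKLR19} T. Creutzig, S. Kanade, A. R. Linshaw and D. Ridout. Schur--Weyl duality for Heisenberg cosets. Transform. Groups 24 (2019).

\bibitem[CKM22]{CKM22} T. Creutzig, S. Kanade and R. McRae. Gluing vertex algebras. Adv. Math. 396 (2022).

\bibitem[CKM24]{CKM24} T. Creutzig, S. Kanade and R. McRae. Tensor categories for vertex operator superalgebra extensions. Mem. Amer. Math. Soc. 295 (2024).

\bibitem[DMNO13]{DMNO13} A. Davydov, M. M\"uger, D. Nikshych and V. Ostrik. The Witt group of non-degenerate braided fusion categories. J. Reine Angew. Math. 677 (2013).

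\bibitem[DNO13]{DNO13} A. Davydov, D. Nikshych and V. Ostrik. On the structure of the Witt group of braided fusion categories. Selecta Math. 19 (2013).

\bibitem[DJX13]{DJX13} C. Dong, X. Jiao and F. Xu. Quantum dimensions and quantum Galois theory. Trans. Amer. Math. Soc. 365 (2013).

\bibitem[DJX26]{DJX26} C. Dong, X. Jiao and F. Xu. On the Haagerup vertex operator algebras. arXiv:2611.04778.

\bibitem[DoM04]{DoM04} C. Dong and G. Mason. Rational vertex operator algebras and the effective central charge. Int. Math. Res. Not. (2004).

\bibitem[DoM04b]{DoM04b} C. Dong and G. Mason. Holomorphic vertex operator algebras of small central charge. Pacific J. Math. 213 (2004).

\bibitem[EGNO15]{EGNO15} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik. Tensor categories. Amer. Math. Soc., 2015.

\bibitem[EvG11]{EvG11} D. E. Evans and T. Gannon. The exoticness and realisability of twisted Haagerup--Izumi modular data. Comm. Math. Phys. 307 (2011).

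\bibitem[FFRS07]{FFRS07} J. Fr\"ohlich, J. Fuchs, I. Runkel and C. Schweigert. Duality and defects in rational conformal field theory. Nuclear Phys. B 763 (2007).

\bibitem[GHM16]{GHM16} M. R. Gaberdiel, H. R. Hampapura and S. Mukhi. Cosets of meromorphic CFTs and modular differential equations. J. High Energy Phys. 04 (2016), 156.

\bibitem[GaR26a]{GaR26a} T. Gannon and B. C. Rayhaun. Hypergroup symmetry in relative quantum field theories and chiral algebras. arXiv:2606.05279.

\bibitem[GaR26b]{GaR26b} T. Gannon and B. C. Rayhaun. Classification of rational $c=1$ vertex operator algebras and vertex operator superalgebras. arXiv:2609.00122.

\bibitem[GIS18]{GIS18} P. Grossman, M. Izumi and N. Snyder. The Asaeda--Haagerup fusion categories. J. Reine Angew. Math. 743 (2018).

\bibitem[GrS12]{GrS12} P. Grossman and N. Snyder. Quantum subgroups of the Haagerup fusion categories. Comm. Math. Phys. 311 (2012).

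\bibitem[Hua26]{Hua26} T.-C. Huang. Haagerup conformal field theory at central charge eight. arXiv:2610.14441.

\bibitem[HuL20]{HuL20} T.-C. Huang and Y.-H. Lin. The $F$-symbols for transparent Haagerup--Izumi categories with $G = \Z_{2n+1}$. arXiv:2007.00670.

\bibitem[HL+22]{HL+22} T.-C. Huang, Y.-H. Lin, K. Ohmori, Y. Tachikawa and M. Tezuka. Numerical evidence for a Haagerup conformal field theory. Phys. Rev. Lett. 128 (2022), 231603.

\bibitem[Hua08]{Hua08} Y.-Z. Huang. Rigidity and modularity of vertex tensor categories. Commun. Contemp. Math. 10 (2008).

\bibitem[HKL15]{HKL15} Y.-Z. Huang, A. Kirillov and J. Lepowsky. Braided tensor categories and extensions of vertex operator algebras. Comm. Math. Phys. 337 (2015).

\bibitem[Izu01]{Izu01} M. Izumi. The structure of sectors associated with Longo--Rehren inclusions II. Examples. Rev. Math. Phys. 13 (2001).

\bibitem[Jia26]{Jia26} X. Jiao. Preprint of October 4, 2026, as described in \cite{ArhI}.

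\bibitem[KaL04]{KaL04} Y. Kawahigashi and R. Longo. Classification of local conformal nets. Case $c<1$. Ann. of Math. 160 (2004).

\bibitem[KoR09]{KoR09} L. Kong and I. Runkel. Cardy algebras and sewing constraints, I. Comm. Math. Phys. 292 (2009).

\bibitem[Lon03]{Lon03} R. Longo. Conformal subnets and intermediate subfactors. Comm. Math. Phys. 237 (2003).

\bibitem[LoR95]{LoR95} R. Longo and K.-H. Rehren. Nets of subfactors. Rev. Math. Phys. 7 (1995).

\bibitem[Mas14]{Mas14} G. Mason. Lattice subalgebras of strongly regular vertex operator algebras. In: Conformal field theory, automorphic forms and related topics, Springer, 2014.

\bibitem[MoS89]{MoS89} G. Moore and N. Seiberg. Naturality in conformal field theory. Nuclear Phys. B 313 (1989).

\bibitem[MoW17]{MoW17} S. Morrison and K. Walker. The center of the extended Haagerup subfactor has 22 simple objects. Internat. J. Math. 28 (2017).

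\bibitem[Mug03]{Mug03} M. M\"uger. On the structure of modular categories. Proc. London Math. Soc. 87 (2003).

\bibitem[Nat14]{Nat14} S. Natale. On weakly group-theoretical non-degenerate braided fusion categories. J. Noncommut. Geom. 8 (2014).

\bibitem[Nik80]{Nik80} V. V. Nikulin. Integral symmetric bilinear forms and some of their applications. Math. USSR Izv. 14 (1980).

\bibitem[OMe63]{OMe63} O. T. O'Meara. Introduction to quadratic forms. Springer, 1963.

\bibitem[OAI26]{OAI26} OpenAI. Strongly rational unitary vertex operator algebras and conformal nets. Preprint of September 25, 2026, \url{https://github.com/openai/math}.

\bibitem[OSW19]{OSW19} T. J. Osborne, D. E. Stiegemann and R. Wolf. The $F$-symbols for the $\cal H_3$ fusion category. arXiv:1906.01322.

\bibitem[Ost03]{Ost03} V. Ostrik. Fusion categories of rank 2. Math. Res. Lett. 10 (2003).

\bibitem[Ray24]{Ray24} B. C. Rayhaun. Bosonic rational conformal field theories in small genera, chiral fermionization, and symmetry/subalgebra duality. J. Math. Phys. 65 (2024).

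\bibitem[Rie26a]{Rie26a} A. Riesen. The Haagerup VOA at $c=8$. arXiv:2610.13933.

\bibitem[Rie26b]{Rie26b} A. Riesen. Associated varieties of finite-group orbifolds. arXiv:2611.03611.

\bibitem[V+22]{V+22} R. Vanhove, L. Lootens, M. Van Damme, R. Wolf, T. J. Osborne, J. Haegeman and F. Verstraete. Critical lattice model for a Haagerup conformal field theory. Phys. Rev. Lett. 128 (2022), 231602.

\bibitem[Xu00]{Xu00} F. Xu. Algebraic coset conformal field theories. Comm. Math. Phys. 211 (2000).

\bibitem[XuS26]{XuS26} S. Xu. Classification of strongly rational vertex operator algebras with central and effective central charge one. arXiv:2609.29489.

\bibitem[Zhu96]{Zhu96} Y. Zhu. Modular invariance of characters of vertex operator algebras. J. Amer. Math. Soc. 9 (1996).

\end{thebibliography}
}

\end{document}
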